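\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\x}{\mathscr}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\bir}{\dashrightarrow}

\title[Additive fibres and the moduli part]{Additive fibres and effective semi-ampleness of the moduli part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prokhorov and Shokurov predicted that a bounded multiple of the moduli b-divisor of a klt-trivial fibration is free. We prove this for fibrations in irreducible Calabi-Yau $n$-folds having at least one additive fibre, that is, a uniruled fibre which can be replaced by a Calabi-Yau variety after a base change. No bound on a polarisation or on Betti numbers is assumed. Instead we show that one additive fibre forces the general fibres to be bounded. For $n\ge 4$ the proof uses the recently announced existence of good minimal models.

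We also show that the constant in the conjecture grows at least triply exponentially with $n$, already for these fibrations.
\end{abstract}

\section{Introduction}

\textbf{The effective semi-ampleness conjecture.}
The ground field is $\C$. Let $f\colon (X,B)\to Z$ be a klt-trivial fibration of projective varieties. The canonical bundle formula reads
$$
K_X+B\sim_\Q f^*(K_Z+B_Z+M_Z)
$$
where $B_Z$ is the discriminant part and $M_Z$ is the trace of the moduli b-divisor $\M$ \cite{ka98}, \cite{am04}. Birkar and Chen \cite{bc} showed that a suitable perturbation of $\M$ is semi-ample. Semi-ampleness of $\M$ itself was proved by Bakker, Filipazzi, Mauri and Tsimerman \cite{bfmt}, and later in a different way by Hu, Liu and Shen \cite{hls}. The uniform statement is still open. We say that $k\M$ is \emph{free} if $\M$ descends to a resolution $Y\to Z$ on which $kM_Y$ is a base point free Cartier divisor.

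\begin{conj}[{\cite[Conjecture 7.13.3]{psh09}}]\label{conj}
There is a natural number $I$, depending only on $\dim X$ and on the horizontal coefficients of $B$, such that $I\M$ is free.
\end{conj}

In the known cases, either the fibres are known beforehand to be bounded or their periods lie in a Hermitian symmetric domain. Neither is available for irreducible Calabi-Yau varieties, whose boundedness is a well known problem of Yau even for smooth threefolds.\\

\textbf{Results of this paper.}
We do not prove Conjecture \ref{conj} in general. We prove it for irreducible Calabi-Yau fibres (see Section 2) under a condition on a single degenerate fibre.

Let $X\to C$ be a contraction onto a smooth curve whose general fibres are Calabi-Yau varieties. We call the fibre over $c\in C$ \emph{additive} if the following hold.

(A1) On a resolution of $X$, every component of the fibre over $c$ is uniruled.

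(A2) There are a finite cover $C'\to C$ by a smooth curve, a point $c'$ over $c$, and a variety $W$, projective over $C'$ and birational over $C'$ to the base change of $X$, whose scheme-theoretic fibre over $c'$ is a Calabi-Yau variety.

For an elliptic surface with a section, these are the fibres of type II, III, IV, $\mathrm{I}_0^*$, $\mathrm{IV}^*$, $\mathrm{III}^*$ and $\mathrm{II}^*$. In dimension $n$, an example is the fibre over $t=0$ of
$$
tx_0^{n+2}+x_1^{n+2}+\dots+x_{n+1}^{n+2}=0.
$$

In the next three statements we fix $n\ge 3$ and \emph{assume the existence of good minimal models in dimension at most $n$}. This is known for $n=3$, and a proof in all dimensions has been announced (see \cite{xu}, \cite{ab}). The assumption enters only through a theorem of F.~Xu, recalled as Theorem \ref{t-rc}.

\begin{thm}\label{t-bnd}
There is a number $v(n)$ with the following property. Let $X\to C$ be a contraction onto a smooth curve whose geometric generic fibre $F$ is an irreducible Calabi-Yau $n$-fold. If some fibre is additive, then $F$ has an ample Cartier divisor $A$ with $A^n\le v(n)$.
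\end{thm}

In particular, only finitely many deformation types of irreducible Calabi-Yau manifolds of dimension $n$ admit a degeneration with an additive fibre.

\begin{thm}\label{t-main}
There is a natural number $I(n)$ with the following property. Let $f\colon (X,B)\to Z$ be a klt-trivial fibration such that $B$ is vertical and the general fibres are Calabi-Yau $n$-folds. Assume one of the following:

$(1)$ the open set over which $f$ is flat with Calabi-Yau fibres contains a curve over which the family, after normalising and compactifying, is as in Theorem \ref{t-bnd};

$(2)$ the general fibres of $f$ are smooth and are deformation equivalent, through projective manifolds, to the general fibres of a family as in Theorem \ref{t-bnd}.

Then $I(n)\M$ is free.
\end{thm}

The constant does not depend on $\dim Z$. The hypothesis can often be read off from the discriminant part.

\begin{cor}\label{c-disc}
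Let $f\colon (X,0)\to Z$ be a klt-trivial fibration whose general fibres are irreducible Calabi-Yau manifolds of dimension $n$. Suppose that $Z$ has a prime divisor $Q$ such that

$\bullet$ the coefficient of $Q$ in $B_Z$ is not of the form $1-\frac1k$ with $k$ a positive integer, and

$\bullet$ the local monodromy around $Q$ has finite order on the middle cohomology of the fibres.

Then $I(n)\M$ is free.
\end{cor}

Our last result is unconditional. It shows that the constant has to be very large. Put $m_1=2$ and $m_{n+1}=m_n(m_n+1)$, so that $m_n\ge 2^{2^{n-1}}$.

\begin{thm}\label{t-lower}
For every $n\ge 3$ there is a klt-trivial fibration $(X,0)\to \PP^1$ of relative dimension $n$, satisfying the hypotheses of Theorem \ref{t-bnd} on its fibres, such that the denominator of $\deg M_{\PP^1}$ is divisible by every prime between $m_n$ and $2m_n$.
\end{thm}

By the prime number theorem the product of these primes is $e^{(1+o(1))m_n}$. So the constants in Conjecture \ref{conj} and Theorem \ref{t-main} are at least triply exponential in $n$, however the moduli part is chosen in its numerical class. For $n=3$ they are divisible by all the primes from $43$ to $83$.\\

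\textbf{Relevant results.}
Conjecture \ref{conj} is known in the following cases:\\

$\bullet$ in relative dimension one (Prokhorov-Shokurov \cite{psh09});

$\bullet$ in relative dimension two (see \cite{abb}, which builds on work of Fujino \cite{f03} and Filipazzi);

$\bullet$ for abelian and primitive symplectic fibres, with a constant that may depend on Betti numbers (see \cite{f03}, \cite{efgms});

$\bullet$ when the boundary is big on the generic fibre (\cite[Corollary 7.8]{bfmt}, \cite{hls}).\\

Theorem \ref{t-bnd} rests on the boundedness of rationally connected Calabi-Yau pairs, due to Birkar \cite{b23} up to isomorphism in codimension one and to Xu \cite{xu} in the form we need. Our contribution is to show that an additive fibre produces such a pair, and to carry the bound back to the generic fibre. Step 3 of that proof adapts an argument of Koll\'ar and Larsen \cite{kl}. The passage from boundedness to freeness follows the method used in \cite{bfmt} and \cite{hls} for big boundaries. The examples in Section 4 combine the Sylvester hypersurfaces used by Esser, Totaro and Wang \cite{etw} with the mechanism behind Floris' large denominators in relative dimension one \cite{fl}.

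\section{Preliminaries}

\textbf{Calabi-Yau varieties.}
We follow \cite{km98} for singularities of pairs. A \emph{Calabi-Yau variety} is a normal projective variety $F$ with canonical singularities and $K_F\sim 0$. We call it \emph{irreducible} if $n=\dim F\ge 3$ and
$$
H^i(F',\x O_{F'})=0 \quad\mbox{for } 0<i<n
$$
for every finite cover $F'\to F$ which is \'etale in codimension one, with $F'$ normal. For example, simply connected projective manifolds with holonomy $SU(n)$, $n\ge 3$, are irreducible. The notion does not change under an extension of algebraically closed fields of characteristic zero, because the \'etale fundamental group of the smooth locus does not.

We will use two standard facts. First, let a flat projective family over a smooth curve, or over $\C[[t]]$, have a closed fibre with rational singularities. Then the numbers $h^i(\x O)$ are constant near this fibre \cite{dj}.

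Second, let $U\to T$ be flat and projective over a variety, and let $F_0$ be a closed fibre with $H^2(F_0,\x O_{F_0})=0$. An ample line bundle on $F_0$ lifts to all infinitesimal neighbourhoods of $F_0$, hence to the family over the complete local ring. So the geometric generic fibre has an ample Cartier divisor of the same volume. We refer to this as \emph{lifting the polarisation}.

\textbf{Rationally connected pairs.}
A coefficient is \emph{standard} if it has the form $1-\frac1k$ with $k$ a positive integer.

\begin{thm}\label{t-rc}
Assume that good minimal models exist in dimension at most $n$. Then there are natural numbers $r$ and $v_0$, depending only on $n$, with the following property. Let $(Y,\Delta)$ be a projective klt pair of dimension $n$ with standard coefficients such that $Y$ is rationally connected and $K_Y+\Delta\sim_\Q0$. Then $r(K_Y+\Delta)\sim 0$, and $Y$ has a very ample divisor $A_Y$ with $A_Y^n\le v_0$.
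\end{thm}

Indeed, the coefficients belong to a finite set by the global ACC \cite{hmx}. The index is then bounded by \cite{b23} (see also \cite{oa}). Xu \cite{xu} proves, under the stated assumption, that rationally connected klt Calabi-Yau pairs of fixed dimension and index are log bounded.

\textbf{The moduli part.}
Freeness depends on the linear equivalence class, so we fix a normalisation. Let $X\to Z$ be any contraction of normal projective varieties with Calabi-Yau general fibres. Choose a rational top form whose divisor $K_X$ is vertical, and apply the canonical bundle formula to the sub-pair $(X,-K_X)$. On each model $Y$ of $Z$ this gives a discriminant $B_Y$, and we put $M_Y=-K_Y-B_Y$. Up to linear equivalence, the b-divisor $\M$ depends only on the generic fibre. It represents the usual moduli part, and it commutes with generically finite base change \cite{am04}. By \cite{bfmt}, some positive multiple of $\M$ is free.

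\begin{lem}\label{l-pull}
Let $U\to T$ be a flat projective family of Calabi-Yau varieties over a smooth quasi-projective variety, admitting a simultaneous resolution, and let $\M^T$ be its moduli b-divisor. Let $Z\bir T$ be a rational map, not necessarily dominant, and let $\M$ be the moduli b-divisor of the induced family over $Z$. If $k\M^T$ is free, then $k\M$ is free.
\end{lem}
\begin{proof}
Choose a smooth compactification $\overline T$ with simple normal crossing boundary. Choose a resolution $Y\to Z$ with a morphism $\rho\colon Y\to\overline T$ such that the preimage of the boundary is a simple normal crossing divisor. The relative top forms on the simultaneous resolution give a line bundle on $T$, which is the deepest piece of the Hodge filtration on the middle cohomology. Take a rational section $\omega$ which generates it at the generic point of $\rho(Y)$, and normalise the two moduli parts using $\omega$ and $\rho^*\omega$.

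By \cite{ka98}, \cite{am04} (see also \cite[\S8.4]{ko07}), the two b-divisors descend to $\overline T$ and $Y$. Moreover, when the local monodromies are unipotent, their traces are the divisors of $\omega$ and $\rho^*\omega$ in the Deligne extensions. These extensions commute with pullback, so in that case $M_Y=\rho^*M_{\overline T}$. In general the same equality of $\Q$-divisors holds, as it can be checked after a generically finite base change making the monodromies unipotent.
\end{proof}

\section{Proof of Theorem \ref{t-bnd}}

We first replace the additive fibre by a Calabi-Yau variety with an automorphism. This part is unconditional.

\begin{prop}\label{p-aux}
Let $X\to C$ be as in Theorem \ref{t-bnd}, with an additive fibre over $c$. Then there are a pointed smooth curve $(C',c')$ dominating $C$ and a flat projective morphism $W\to C'$ such that

$\bullet$ the generic fibre of $W\to C'$ is the base change of that of $X\to C$,

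$\bullet$ the fibre $W_0$ over $c'$ is a Calabi-Yau variety with $H^i(W_0,\x O_{W_0})=0$ for $0<i<n$, and

$\bullet$ a finite cyclic group $G$ acts on $W_0$ with rationally connected quotient.
\end{prop}
\begin{proof}
Let $(C',c')$ and $W$ be given by (A2). This condition survives further base change, so we may assume that $C'\to C$ is Galois. Let $G$ be the stabiliser of $c'$, which is cyclic. The map $C'/G\to C$ is \'etale at the image of $c'$. So we may replace $C$ by $C'/G$ without affecting (A1). We will freely shrink $C'$ to $G$-invariant neighbourhoods of $c'$. The subscript $\eta$ denotes the generic fibre over $C'$, and $X'$ denotes the base change of $X$.\\

\emph{Step 1.} We arrange that $W_\eta=X'_\eta$.

By inversion of adjunction, $(W,W_0)$ is plt and $W$ is Gorenstein and canonical. Since $W_\eta$ is birational to $X'_\eta$, it has a nonzero canonical form. So $K_W$ is linearly equivalent to an effective divisor not containing $W_0$. This divisor does not meet $W_0$ because $K_{W_0}\sim0$. Thus $K_W\sim 0$ after shrinking.

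A divisor of discrepancy zero over $W$ cannot have its centre in $W_0$, as $(W,W_0)$ is plt. So we may replace $W$ by a $\Q$-factorial terminalisation, keeping $W_0$ irreducible and $(W,W_0)$ plt. Now $W_\eta\bir X'_\eta$ is crepant and $W_\eta$ is terminal, so the inverse map contracts no divisor.

Fix an effective ample Cartier divisor on the generic fibre of $X\to C$, and let $H_\eta$ be its base change to $X'_\eta$. Let $H$ be the closure in $W$ of the pullback of $H_\eta$ to $W_\eta$. By \cite{bchm}, for small $\epsilon>0$ the divisor $K_W+\epsilon H$ has an ample model over $C'$, and the generic fibre of this model is $X'_\eta$. The map to the ample model extracts no divisor and is crepant for $(W,W_0)$. Replace $W$ by this model. Then $K_W\sim 0$, the pair $(W,W_0)$ is plt, $W_0$ is a Calabi-Yau variety, $W_\eta=X'_\eta$, and the closure $H$ of $H_\eta$ is $\Q$-Cartier and ample over $C'$.

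Since the numbers $h^i(\x O)$ are constant, the second assertion holds.\\

\emph{Step 2.} We show that $G$ acts on $W$.

Each $g\in G$ acts on $W_\eta$ and preserves $H_\eta$, so it gives a birational self-map of $W$. It multiplies a generator of $\x O_W(K_W)$ by a rational function on $C'$. Hence the crepant pullback of $K_W+W_0$ under $g$ is $K_W+aW_0$ near $W_0$, for some integer $a$. This sub-pair is lc and has an lc place over $c'$, so $a=1$. As $W_0$ is the only lc place of $(W,W_0)$, it is preserved by $g$. After shrinking, $g$ is therefore an isomorphism in codimension one which preserves the relatively ample divisor $H$. So it is an automorphism.

The variety $W/G$ is birational to $X$, and $Y:=W_0/G$ is a prime divisor on it lying over $c$. Divisors exceptional over a smooth variety are ruled, so (A1) implies that $Y$ is uniruled.\\

\emph{Step 3.} Suppose that $Y$ is not rationally connected. We construct a cover of $W_0$.

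Let $R$ be a smooth projective model of the base of the maximal rationally connected fibration of $Y$, and put $p=\dim R$. Then $0<p<n$, and $K_R$ is pseudo-effective by \cite{ghs} and \cite{bdpp}. Let $\mu\colon T\to W_0$ be a $\Q$-factorial terminalisation. Resolve the map $T\bir R$, pull back $K_R$, and push it forward to $T$. This gives a pseudo-effective Weil divisor $N$ on $T$ and an inclusion
$$
\x O_T(N)\subset \Omega_T^{[p]}.
$$

Let $\Gamma\subset T$ be a general complete intersection curve of sufficiently ample divisors. As $T$ is not uniruled, $\Omega_T|_\Gamma$ is nef \cite{mi}, and its degree is zero. The same then holds for $\Omega^p_T|_\Gamma$, hence $N\cdot\Gamma\le 0$. Since $N$ is pseudo-effective, we get $N\equiv 0$. Since $H^1(T,\x O_T)=0$, the class of $N$ is torsion.

Let $T'\to T$ be the cyclic cover defined by $N$. It is \'etale in codimension one, and $T'$ has a nonzero reflexive $p$-form. This form extends to a resolution \cite{gkkp}. By Hodge symmetry and the rationality of the singularities of $T'$, we get $H^p(T',\x O_{T'})\neq0$.

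Let $T'\to V_0\overset{\nu}\to W_0$ be the Stein factorisation, and put
$$
S=\mu(\operatorname{Sing}T),\qquad U=W_0\setminus S.
$$
As $T$ is terminal, $S$ has codimension at least three. By purity, $T'\to T$ is \'etale over $\mu^{-1}U$. The map $\mu^{-1}U\to U$ is a resolution of klt singularities, so it induces an isomorphism of fundamental groups \cite{ta}. Therefore $\nu$ is \'etale over $U$. In particular $V_0$ is a Calabi-Yau variety, hence Cohen-Macaulay with rational singularities, and
$$
H^p(V_0,\x O_{V_0})=H^p(T',\x O_{T'})\neq 0.
$$

\emph{Step 4.} We deform $\nu$ and obtain a contradiction.

Let $t$ be a local parameter at $c'$. Let $W_k\subset W$ be defined by $t^{k+1}=0$, and let $U_k\subset W_k$ be the open subscheme supported on $U$. Write $j$ for the inclusion. The \'etale cover $\nu^{-1}U\to U$ lifts uniquely to each $U_k$. The lifts are given by locally free algebras $\x B_k$ which fit into exact sequences
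$$
0\to \x B_0\overset{t^k}\longrightarrow \x B_k\to \x B_{k-1}\to 0.
$$
The sheaf $\nu_*\x O_{V_0}$ has depth at least three along $S$. So
$$
j_*\x B_0=\nu_*\x O_{V_0}\quad\mbox{and}\quad R^1j_*\x B_0=0.
$$
Hence the sequences stay exact after applying $j_*$. It follows by induction that $\x A_k:=j_*\x B_k$ is coherent and flat over $\C[t]/(t^{k+1})$, and that $\x A_k/t^k\x A_k=\x A_{k-1}$.

By Grothendieck's existence theorem, the algebras $\x A_k$ come from a finite morphism
$$
V\to \widehat W:=W\times_{C'}\operatorname{Spec}\C[[t]]
$$
where $V$ is flat over $\C[[t]]$ with closed fibre $V_0$. The geometric generic fibre $F'$ of $V$ is normal and connected because $V_0$ is. The branch locus is closed in $\widehat W$ and meets $W_0$ only inside $S$. So it has codimension at least three in the generic fibre. Thus, after an extension of algebraically closed fields, $F'$ is a cover of $F$ which is \'etale in codimension one. But
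$$
h^p(F',\x O_{F'})=h^p(V_0,\x O_{V_0})\neq 0
$$
with $0<p<n$. This contradicts the irreducibility of $F$, so $Y$ is rationally connected.
\end{proof}

\begin{proof}(of Theorem \ref{t-bnd})
Take $W_0$ and $G$ as in Proposition \ref{p-aux}, and replace $G$ by its image in $\operatorname{Aut}(W_0)$. Let $\pi\colon W_0\to Y$ be the quotient map and write $K_{W_0}=\pi^*(K_Y+\Delta)$. Then $(Y,\Delta)$ satisfies the hypotheses of Theorem \ref{t-rc}. Let $r$, $v_0$ and $A_Y$ be given by that theorem.

We need to bound $|G|$. Let $G_1\subset G$ be generated by the inertia groups of prime divisors. An inertia group of order $e$ contributes the coefficient $1-\frac1e$ to $\Delta$, so $e$ divides $r$. As $G$ is cyclic, $|G_1|$ divides $r$. By purity, $W_0/G_1\to Y$ is \'etale over the smooth locus $Y^\circ$. So $G/G_1$ is a quotient of $H_1(Y^\circ,\Z)$.

This last group is finite. Indeed, let $\widetilde Y\to Y$ be a log resolution which is an isomorphism over $Y^\circ$, with exceptional divisors $E_i$. Consider the exact sequence
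$$
H^1(\widetilde Y,\Q)\to H^1(Y^\circ,\Q)\to \bigoplus\Q E_i\to H^2(\widetilde Y,\Q).
$$
The first group vanishes by rational connectedness, and the last map is injective by the negativity lemma. Hence $H^1(Y^\circ,\Q)=0$.

Since $Y$ belongs to a bounded family, $Y^\circ$ has only finitely many possible topological types \cite{ve}. Therefore $|G|$ is bounded in terms of $n$.

Now $\pi^*A_Y$ is an ample Cartier divisor on $W_0$ of volume at most $|G|v_0$. As $n\ge3$, we have $H^2(W_0,\x O_{W_0})=0$. Lifting the polarisation gives the required divisor on $F$.
\end{proof}

\section{Effective semi-ampleness}

We start with the examples, and then prove the positive results.

\begin{exa}\label{e-constr}
Fix $n\ge 3$ and put $m=m_n$. Let $s_0=2$ and $s_i=m_i+1$ for $i\ge1$. These are the Sylvester numbers. They are pairwise coprime, and
$$
m=s_0\cdots s_{n-1},\qquad \sum_{i=0}^{n-1}\frac1{s_i}=1-\frac1m.
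$$
Put $a_i=m/s_i$, so that $a_0+\dots+a_{n-1}+1=m$.

Let $C$ be a smooth projective curve with a divisor $A$. On $S=C\times\PP^1$ consider $L=\x O_C(A)\boxtimes\x O(2)$. Let $h$ be a section of $L^m$ which vanishes identically on no fibre of $S\to C$. We view $h$ as a family of binary forms $h_c(u,v)$ of degree $2m$. Define $X$ by
$$
x_0^{s_0}+\dots+x_{n-1}^{s_{n-1}}+hy^m=0
$$
in the $\PP(a_0,\dots,a_{n-1},1)$-bundle over $S$ in which $x_i$ takes values in $L^{a_i}$ and $y$ in $\x O_S$. Let $f\colon X\to C$ be the projection. It is flat of relative dimension $n$.

A point with non-trivial stabiliser has $y=0$ and some $x_i=0$, so such points have codimension at least two in each fibre. By adjunction, $K_X$ is the pullback of $K_S+L$. That is,
$$
K_X\sim f^*(K_C+A).
$$

Away from the locus $x_0=\dots=x_{n-1}=h=0$, the fibres of $f$ have Gorenstein quotient singularities, which are canonical. A root of $h_c$ of multiplicity $e$ gives the point
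$$
x_0^{s_0}+\dots+x_{n-1}^{s_{n-1}}+u^e=0.
$$
This is canonical when the reciprocals of the exponents add up to more than one, that is, when $e<m$. So if all roots of $h_c$ have multiplicity less than $m$, the fibre over $c$ is a Calabi-Yau variety. In that case $X$ is canonical near this fibre, and $c$ does not appear in the discriminant.

Suppose that $h_c$ has distinct roots. Then the fibre $F$ is an irreducible Calabi-Yau variety. To see this, choose coordinates so that $h_c(1,0)\neq 0$. The open subset
$$
\Big\{\sum x_i^{s_i}+h_c(u,1)=0\Big\}\subset\mathbb A^{n+1}
$$
is a smoothing of a Brieskorn singularity by terms of lower weight. So it is homotopy equivalent to the Milnor fibre, which is simply connected. Hence the smooth locus of $F$ is simply connected. Moreover, the fibres of $F\to\PP^1$ are weighted hypersurfaces, so the only nonzero direct images of $\x O_F$ are $\x O_{\PP^1}$ in degree $0$ and $\x O_{\PP^1}(-2)$ in degree $n-1$. Thus $H^i(F,\x O_F)=0$ for $0<i<n$.
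\end{exa}

\begin{proof}(of Theorem \ref{t-lower})
In Example \ref{e-constr}, take $C=\PP^1$ with affine coordinate $z$, and let $d=\deg A$ be large. Choose distinct points $z_p$, one for each prime $p$ with $m<p<2m$. Choose forms $g_p$ of degree $2m-p$ with distinct roots and $g_p(0,1)=1$. Let $h$ be general subject to the conditions
$$
h\equiv u^pg_p(u,v)-(z-z_p)v^{2m} \pmod{(z-z_p)^2}.
$$
As $d$ is large, these conditions do not restrict $h_c$ at any other point $c$. Forms with a triple root have codimension two. So at all other points the roots of $h_c$ have multiplicity at most two, and the fibres are Calabi-Yau varieties. The geometric generic fibre is an irreducible Calabi-Yau variety.

The fibre over $z_p$ is canonical except at the point $x_0=\dots=x_{n-1}=u=0$. There $X$ is smooth, and in suitable analytic coordinates $f$ is given by
$$
z-z_p=x_0^{s_0}+\dots+x_{n-1}^{s_{n-1}}+u^p.
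$$
The lc threshold of this function is $t_p=1-\frac1m+\frac1p<1$. Therefore $X$ is canonical, and
$$
B_{\PP^1}=\sum_p\Big(\frac1m-\frac1p\Big)z_p,\qquad
\deg M_{\PP^1}=d-\sum_p\Big(\frac1m-\frac1p\Big).
$$
No $p$ divides $m$, so every $p$ divides the denominator of $\deg M_{\PP^1}$.

It remains to see that the fibre over $z_p$ is additive. Substitute
$$
z-z_p=\tau^{pm},\qquad u=\tau^mu',\qquad x_i=\tau^{pa_i}x_i'
$$
and divide the equation by $\tau^{pm}$. At $\tau=0$ the binary form becomes $v^{2m-p}(u'^p-v^p)$. Its roots have multiplicity less than $m$, so (A2) holds. Since $\frac12<t_p<1$, Lemma \ref{l-add} below gives (A1).
\end{proof}

The next example shows that denominators are not the only obstruction to freeness.

\begin{exa}
Let $C$ be the smooth projective curve $w^m=P(z)$, where $P$ has distinct roots and large degree divisible by $m$. Let $A$ be a ramification point of $z\colon C\to\PP^1$, so that $mA$ is a fibre of $z$. In Example \ref{e-constr}, let $h$ be the pullback under $z$ of a general pencil of binary forms. Then all the fibres of $f$ are Calabi-Yau varieties. So $B_C=0$, and $M_C\sim A$ is an ample Cartier divisor of degree one.

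We claim that no divisor numerically equivalent to $kM_C$ is free for $0<k<m$. Otherwise there is a function $\phi$ on $C$ of degree $k$. It does not belong to $\C(z)$, so $\C(z,\phi)$ is the function field of the curve $w^{m'}=P(z)$ for some divisor $m'>1$ of $m$. By the Castelnuovo-Severi inequality this curve has genus at most $(m-1)^2$. This is false when $\deg P$ is large.
\end{exa}

\begin{lem}\label{l-add}
Let $f\colon (X,0)\to C$ be a klt-trivial fibration over a curve with Calabi-Yau general fibres. Let $c\in C$, and let $t$ be the lc threshold of $f^*c$.

$(1)$ If the general fibres are smooth and the monodromy around $c$ has finite order on their middle cohomology, then {\rm (A2)} holds.

$(2)$ If {\rm (A2)} holds and $1/t$ is not an integer, then {\rm (A1)} holds.
\end{lem}
\begin{proof}
(1) This is well known (cf.\ \cite{klsv}). After a base change we have a semi-stable model with trivial monodromy on the middle cohomology. By the Clemens-Schmid sequence, some component of its special fibre has positive geometric genus, so it is not uniruled. By \cite{f11}, a minimal model program leads to a model $W$ such that $(W,W_0)$ is dlt and $K_W\sim_\Q0$ over the base. The component survives on $W$ because it is not uniruled.

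If $W_0$ were reducible, then by adjunction $-K$ of each component would be equivalent to a nonzero effective divisor, and all components would be uniruled. So $W_0$ is irreducible and $(W,W_0)$ is plt. Near $W_0$, the divisor $K_W$ is linearly equivalent to a multiple of $W_0$. Hence $W_0$ is klt with $K_{W_0}\sim0$, so it is a Calabi-Yau variety.

(2) Recall that a divisor which is exceptional over a klt variety is uniruled, by \cite{bchm} and \cite{ka91}. Suppose that a prime divisor $R$ over $X$ maps to $c$ and is not uniruled. Then $R$ is a component of $f^*c$, say of multiplicity $k$. Take $W$ as in (A2). A divisor over $W$ which lies above $R$ and maps to $c'$ is not uniruled either, so it is $W_0$.

The crepant pullback of $K_X+tf^*c$ to $W$ has the form $K_W+aW_0$ near $W_0$. It is lc and has an lc place over $c'$, so $a=1$. Thus $R$ is an lc place of $(X,tf^*c)$, which means that $tk=1$. This is a contradiction.
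\end{proof}

\begin{prop}\label{p-free}
Given $n$ and $v$, there is a natural number $I$ with the following property. Let $X\to Z$ be a contraction of normal projective varieties whose geometric generic fibre $F$ is a Calabi-Yau $n$-fold with $H^1(F,\x O_F)=0$. If $F$ has an ample Cartier divisor $A$ with $A^n\le v$, then $I\M$ is free.
\end{prop}
\begin{proof}
In this proof, ``bounded'' means bounded in terms of $n$ and $v$. By \cite{ko93}, after replacing $A$ by a bounded multiple we may assume that it is very ample. So $F$ belongs to a bounded family. As $H^1(F,\x O_F)=0$, the group $\operatorname{Pic}F$ is finitely generated, and its rank and torsion are bounded because the family has finitely many topological types.

The absolute Galois group of $\C(Z)$ acts on $\operatorname{Pic}F$ through a finite group, whose order is bounded by Minkowski's theorem. So the class of $A$ is invariant over a Galois extension $K'$ of bounded degree $e$. Then $|A|$ descends to a Severi-Brauer variety over $K'$, so $h^0(A)A$ is linearly equivalent to a divisor defined over $K'$. This embeds the generic fibre, over $K'$, with bounded degree.

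Calabi-Yau varieties embedded in this way are parametrised by finitely many smooth locally closed subvarieties $T_i$ of Hilbert schemes, over each of which there is a simultaneous resolution. By \cite{bfmt}, there is one number $I_0$ such that all the $I_0\M^{T_i}$ are free. Our embedding gives a $K'$-point of some $T_i$. By Lemma \ref{l-pull}, the pullback of $I_0\M$ to $K'$ is free.

Let $Y\to Z$ be a resolution to which $\M$ descends, and let $\pi\colon Y'\to Y$ be the normalisation in $K'$. Fix $y\in Y$. On a suitable resolution of $Y'$, the pullback of $I_0M_Y$ has a member which misses a chosen point over each point of $\pi^{-1}\{y\}$. This member is the pullback of an effective integral divisor
$$
D'=I_0\pi^*M_Y+\operatorname{div}(\phi),\qquad \phi\in K',
$$
so $D'$ is disjoint from $\pi^{-1}\{y\}$. Then
$$
\pi_*D'=eI_0M_Y+\operatorname{div}(\operatorname{Nm}\phi)
$$
is an effective integral divisor which does not contain $y$. Hence $eI_0M_Y$ is free. Take $I$ to be a common multiple of the finitely many possible numbers $eI_0$.
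\end{proof}

\begin{proof}(of Theorem \ref{t-main})
Let $I(n)$ be given by Proposition \ref{p-free} for $v=v(n)$.

Assume (1). By Theorem \ref{t-bnd}, a general fibre $F_0$ over the given curve has an ample Cartier divisor of volume at most $v(n)$. It also satisfies $h^1(\x O_{F_0})=h^2(\x O_{F_0})=0$. By semi-continuity and by lifting the polarisation, the geometric generic fibre of $f$ satisfies the hypotheses of Proposition \ref{p-free}.

Assume (2). All the manifolds in the deformation class have $K\sim0$ and $h^1(\x O)=h^2(\x O)=0$. Consider the open subsets of Hilbert schemes which parametrise these manifolds, embedded by complete linear systems. By Kodaira vanishing and $h^2(\x O)=0$, they are locally smooth over the Kuranishi spaces. The latter are smooth by the Bogomolov-Tian-Todorov theorem. So each connected component $T$ is a smooth variety.

Call $T$ \emph{good} if one of its fibres has an ample divisor of volume at most $v(n)$. By lifting the polarisation, the fibres over a dense Zariski open subset of $T$ then have the same property. Suppose that two components have a fibre in common. Near this fibre both map openly to the same Kuranishi space, so if one is good then so is the other. Thus goodness depends only on the manifold, and it is locally constant in smooth projective families. By Theorem \ref{t-bnd} some component is good, hence all of them are.

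An ample divisor on $X$ gives a rational map from $Z$ to some component $T$. By Proposition \ref{p-free}, $I(n)\M^T$ is free. By Lemma \ref{l-pull}, so is $I(n)\M$.
\end{proof}

\begin{proof}(of Corollary \ref{c-disc})
Restrict $f$ to a general complete intersection curve $C\subset Z$, and pick $c\in C\cap Q$. By Bertini's theorem the restriction is a klt-trivial fibration, and the lc threshold and the local monodromy at $c$ agree with those at $Q$. By Lemma \ref{l-add}, the fibre over $c$ is additive. Now apply Theorem \ref{t-main}.
\end{proof}

\begin{rem}
The argument says nothing about a deformation class in which every degeneration either fails (A2) or has a non-uniruled fibre. In the first case the limit is not klt, and in the second its quotient is not rationally connected, so Theorem \ref{t-rc} does not apply. We leave Conjecture \ref{conj} open for such classes.
\end{rem}

\begin{thebibliography}{99}

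\bibitem{am04} F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. 67 (2004).

\bibitem{abb} K.~Ascher, D.~Bejleri, H.~Blum, K.~DeVleming, G.~Inchiostro, Y.~Liu, X.~Wang, \emph{Moduli of boundary polarized Calabi-Yau pairs}, arXiv:2307.06522.

\bibitem{bfmt} B.~Bakker, S.~Filipazzi, M.~Mauri, J.~Tsimerman, \emph{Baily-Borel compactifications of period images and the b-semiampleness conjecture}, arXiv:2508.19215.

\bibitem{b23} C.~Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem{bchm} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{bc} C.~Birkar, Y.~Chen, \emph{On the moduli part of the Kawamata-Kodaira canonical bundle formula}, arXiv preprint, July 2012.

\bibitem{bdpp} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

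\bibitem{dj} P.~Du Bois, P.~Jarraud, \emph{Une propri\'et\'e de commutation au changement de base des images directes sup\'erieures du faisceau structural}, C. R. Acad. Sci. Paris 279 (1974).

\bibitem{efgms} P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri, R.~Svaldi, \emph{Boundedness of some fibered K-trivial varieties}, arXiv:2507.00973.

\bibitem{etw} L.~Esser, B.~Totaro, C.~Wang, \emph{Calabi-Yau varieties of large index}, arXiv:2209.04597.

\bibitem{fl} E.~Floris, \emph{Bounds on the denominators in the canonical bundle formula}, Ann. Inst. Fourier 63 (2013).

\bibitem{f03} O.~Fujino, \emph{A canonical bundle formula for certain algebraic fiber spaces and its applications}, Nagoya Math. J. 172 (2003).

\bibitem{f11} O.~Fujino, \emph{Semi-stable minimal model program for varieties with trivial canonical divisor}, Proc. Japan Acad. Ser. A 87 (2011).

\bibitem{ghs} T.~Graber, J.~Harris, J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

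\bibitem{gkkp} D.~Greb, S.~Kebekus, S.~Kov\'acs, T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011).

\bibitem{hmx} C.~Hacon, J.~McKernan, C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014).

\bibitem{hls} Z.~Hu, K.~Liu, Y.~Shen, \emph{Semiampleness of Hodge line bundles and b-semiampleness of the moduli part}, arXiv:2611.12744.

\bibitem{ka91} Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. 105 (1991).

\bibitem{ka98} Y.~Kawamata, \emph{Subadjunction of log canonical divisors II}, Amer. J. Math. 120 (1998).

\bibitem{ko93} J.~Koll\'ar, \emph{Effective base point freeness}, Math. Ann. 296 (1993).

\bibitem{ko07} J.~Koll\'ar, \emph{Kodaira's canonical bundle formula and adjunction}, in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.

\bibitem{kl} J.~Koll\'ar, M.~Larsen, \emph{Quotients of Calabi-Yau varieties}, in: Algebra, Arithmetic, and Geometry II, Progr. Math. 270, 2009.

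\bibitem{klsv} J.~Koll\'ar, R.~Laza, G.~Sacc\`a, C.~Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier 68 (2018).

\bibitem{km98} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{ab} \emph{Log abundance via pluricanonical nonvanishing}, preprint, arXiv:2612.25116.

\bibitem{mi} Y.~Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, Proc. Sympos. Pure Math. 46 (1987).

\bibitem{oa} OpenAI, \emph{Uniform indices for semi-log-canonical log Calabi-Yau pairs}, preprint, October 2026, github.com/openai/math.

\bibitem{psh09} Yu.~Prokhorov, V.~V.~Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. 18 (2009).

\bibitem{ta} S.~Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. 14 (2003).

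\bibitem{ve} J.-L.~Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini-Sard}, Invent. Math. 36 (1976).

\bibitem{xu} F.~Xu, \emph{On the cone conjecture and boundedness of rationally connected pairs}, arXiv:2612.18546.

\end{thebibliography}

\end{document}
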